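\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Id}{Id}
\newcommand{\dBM}{d_{\mathrm{BM}}}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}

\begin{document}

\title[Lipschitz Free Spaces and Doubling Spaces]{Lipschitz Free Spaces and H\"older Distortions of Doubling Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of B\'ima's theorem that $\mathcal F_p(\mathcal M,\rho^\alpha)\simeq\ell_p$ for every infinite doubling metric space $(\mathcal M,\rho)$, $0<\alpha<1$, and $0<p\leq 1$. A single telescoping series, formed from partitions of unity on $\mathcal M$, factors the identity of $\mathcal F_p(\mathcal M,\rho^\alpha)$ through $\ell_p$. No embedding into a Euclidean space, extension theorem, or analysis of the cube is required. The argument also bounds the Banach--Mazur distance to $\ell_p$ by a power of the doubling constant.
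\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For $0<p\leq 1$, the \emph{Lipschitz free $p$-space} $\mathcal F_p(\mathcal M)$ is the $p$-Banach space that linearizes Lipschitz maps from a pointed metric space $\mathcal M$ into $p$-Banach spaces. The case $p=1$ has been central to the non-linear geometry of Banach spaces since the work of Godefroy and Kalton~\cite{GK}. The spaces with $p<1$ were introduced by Albiac and Kalton~\cite{AK} and studied systematically in~\cite{AACD}. They are harder to identify, because their quasi-norm cannot in general be computed by testing against scalar Lipschitz functions.

The purpose of this note is to give a simple proof of the following theorem of B\'ima~\cite{Bima}.

\begin{introthm}[cf.~Theorem~\ref{thm:main}]\label{thm:A}
If $0<\alpha<1$ and $0<p\leq 1$, then $\mathcal F_p(\mathcal M,\rho^\alpha)\simeq\ell_p$ for every infinite doubling metric space $(\mathcal M,\rho)$.
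\end{introthm}

For $p=1$ and infinite compact subsets of $\mathbb R^d$, the result is classical and is proved by duality, see~\cite{BFT} and~\cite[Chapter~8]{Weaver}. Albiac, Ansorena, C\'uth, and Doucha~\cite{AACDsums} extended it to all doubling spaces, still for $p=1$. They also reduced the case $p<1$ to $\mathcal M=[0,1]^d$. Their reduction combines Assouad's embedding theorem~\cite{Assouad}, a complementation theorem for doubling subspaces, an isomorphism between the free $p$-spaces over $\mathbb R^d$ and over the cube, and the theorem of Pe\l czy\'nski and Stiles on complemented subspaces of $\ell_p$. B\'ima then settled the case of the cube. By several inductions over dyadic scales, coordinates, and faces, he showed that a Faber--Schauder type system is equivalent to the unit vector basis of $\ell_p$. A different approach for $p=1$, through stochastic embeddings into trees, is due to Gartland~\cite{Gartland}; see also~\cite{AM}.

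Of these ingredients we keep only the theorem of Pe\l czy\'nski and Stiles. In view of that theorem, there is no need to find a basis: a redundant expansion will do, provided its coefficients depend on the point in a Lipschitz way. If $(\varphi_{k,u})_u$ is a partition of unity attached to a $2^{-k}$-net of $\mathcal M$, such an expansion is
\begin{equation}\label{eq:intro}
\delta(x)=\sum_{k\in\mathbb Z}\sum_{u,v}\varphi_{k,u}(x)\,\varphi_{k+1,v}(x)\,\bigl(\delta(v)-\delta(u)\bigr).
\end{equation}
The identity holds because the series telescopes, and the Lipschitz estimate amounts to summing two geometric series. The proof is the same for all $p$, and $\mathcal M$ may be unbounded or incomplete.

The devices we use have been employed before. The summation over scales is the one in Assouad's proof of his embedding theorem~\cite{Assouad}. Formula~\eqref{eq:intro} is a predual version of the way Bonk, Saksman, and Soto~\cite{BSS,Soto} recover a function from its differences along the edges of a hyperbolic filling, in order to present Triebel--Lizorkin and Besov spaces as retracts of sequence spaces. Our contribution is the observation that this formula, read in $\mathcal F_p(\mathcal M,\rho^\alpha)$, proves Theorem~\ref{thm:A} at once.

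Unlike~\cite{Bima}, we do not single out a basis. We do obtain a quantitative statement: the Banach--Mazur distance to $\ell_p$ is at most $c(p,\alpha)\lambda^{8/p}$, where $\lambda$ is the doubling constant. For $[0,1]^d$ this is exponential in $d$, whereas the estimate in~\cite{Bima} grows faster than exponentially.

\smallskip
Section~\ref{sec:prelim} fixes the notation and constructs the partitions of unity. Theorem~\ref{thm:A} is proved in Section~\ref{subsec:iso}. Section~\ref{subsec:BM}, which is not needed for that proof, contains the distance estimate.

\section{Preliminaries}\label{sec:prelim}

Throughout, $0<p\leq 1$ and the scalars are real.

\subsection{\texorpdfstring{$p$}{p}-Banach Spaces}

A \emph{$p$-Banach space} is a complete quasi-normed space $X$ in which $\|x+y\|^p\leq\|x\|^p+\|y\|^p$ for all $x,y\in X$. This inequality shows that for any family $(x_i)_{i\in I}$ in the unit ball of $X$, there is an operator $\ell_p(I)\to X$ of norm at most one that sends each unit vector $e_i$ to $x_i$.

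The following classical theorem is due to Pe\l czy\'nski for $p=1$ and to Stiles for $p<1$.

\begin{thm}[{\cite[Theorem~1]{Pelczynski}, \cite[Theorem~2]{Stiles}}]\label{thm:PS}
Every infinite-dimensional complemented subspace of $\ell_p$ is isomorphic to $\ell_p$.
\end{thm}

\subsection{Lipschitz Free \texorpdfstring{$p$}{p}-Spaces}

Let $\mathcal M$ be a metric space with base point $0$. We use only the defining properties of the $p$-Banach space $\mathcal F_p(\mathcal M)$, see~\cite[Theorem~4.5]{AACD}:
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} there is an isometric embedding $\delta:\mathcal M\to\mathcal F_p(\mathcal M)$ with $\delta(0)=0$ whose range spans a dense subspace;
\item\label{F2} for every Lipschitz map $f$ from $\mathcal M$ into a $p$-Banach space $Y$ with $f(0)=0$, there is an operator $S:\mathcal F_p(\mathcal M)\to Y$ such that $S\circ\delta=f$ and $\|S\|=\Lip f$.
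\end{enumerate}
Applying~\ref{F2} to the distance from a finite set containing $0$, we see that the vectors $\delta(x)$, $x\neq 0$, are linearly independent. Thus $\mathcal F_p(\mathcal M)$ is infinite-dimensional whenever $\mathcal M$ is infinite.

\subsection{A Partition of Unity}

A metric space $(\mathcal M,\rho)$ is \emph{doubling with constant $\lambda$} if, for every $r>0$, each closed ball of radius $2r$ is covered by at most $\lambda$ closed balls of radius $r$. The next lemma is standard.

\begin{lemma}\label{lem:partition}
Let $(\mathcal M,\rho)$ be a pointed doubling space with constant $\lambda$, and let $r>0$. There are a countable set $N\subseteq\mathcal M$ containing $0$ and $(2/r)$-Lipschitz functions $\varphi_u:\mathcal M\to[0,1]$, $u\in N$, such that for every $x\in\mathcal M$,
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{it:local} $\varphi_u(x)\neq 0$ for at most $\lambda^2$ points $u\in N$, and each of them satisfies $\rho(x,u)<2r$;
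\item\label{it:sum} $\sum_{u\in N}\varphi_u(x)=1$;
\item\label{it:base} $\varphi_0(x)=1$ if $\rho(x,0)\leq r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N$ be a maximal set that contains $0$ and whose points are at mutual distances greater than $r$. A closed ball of radius $r/2$ contains at most one point of $N$. Hence every ball contains finitely many points of $N$, and a ball of radius $2r$ contains at most $\lambda^2$ of them. List $N$ as a finite or infinite sequence $u_1=0,u_2,\dots$, and put
\[
h_j(x)=\min\bigl\{1,\max\{0,\,2-\rho(x,u_j)/r\}\bigr\},\qquad
\psi_j=\max\{h_1,\dots,h_j\},\qquad \psi_0=0.
\]
The functions $\psi_j$ are $(1/r)$-Lipschitz, take values in $[0,1]$, and increase with $j$. So $\varphi_{u_j}=\psi_j-\psi_{j-1}$ is $(2/r)$-Lipschitz with values in $[0,1]$. It vanishes wherever $h_j$ does, which gives~\ref{it:local}. By maximality, each $x$ satisfies $\rho(x,u_j)\leq r$ for some $j$, and then $\psi_i(x)=1$ for all $i\geq j$. This gives~\ref{it:sum}, and the case $j=1$ gives~\ref{it:base}.
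\end{proof}

\section{On the Structure of \texorpdfstring{$\mathcal F_p(\mathcal M,\rho^\alpha)$}{Fp(M, rho alpha)}}\label{sec:main}

In this section, $0<\alpha<1$ and $(\mathcal M,\rho)$ is an infinite pointed doubling space with constant $\lambda$. We write $X=\mathcal F_p(\mathcal M,\rho^\alpha)$, so that $\|\delta(x)-\delta(y)\|=\rho(x,y)^\alpha$.

\subsection{The Isomorphism \texorpdfstring{$\mathcal F_p(\mathcal M,\rho^\alpha)\simeq\ell_p$}{with lp}}\label{subsec:iso}

\begin{thm}\label{thm:main}
The space $X$ is isomorphic to $\ell_p$.
\end{thm}

\begin{notation}
For $k\in\mathbb Z$, let $N_k$ and $(\varphi_{k,u})_{u\in N_k}$ be given by Lemma~\ref{lem:partition} with $r=2^{-k}$. Consider the countable set
\[
I=\{(k,u,v): k\in\mathbb Z,\ u\in N_k,\ v\in N_{k+1},\ u\neq v\}.
\]
For $(k,u,v)\in I$ and $x\in\mathcal M$, put
\[
f_{k,u,v}(x)=\rho(u,v)^\alpha\,\varphi_{k,u}(x)\,\varphi_{k+1,v}(x),\qquad f(x)=\bigl(f_i(x)\bigr)_{i\in I}.
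\]
Let $T:\ell_p(I)\to X$ be the operator of norm at most one given by
\[
Te_{k,u,v}=\frac{\delta(v)-\delta(u)}{\rho(u,v)^\alpha}.
\]
\end{notation}

We show that $f$ is a Lipschitz lifting of $\delta$ through $T$.

\begin{lemma}\label{lem:lipschitz}
The map $f$ takes $\mathcal M$ into $\ell_p(I)$, vanishes at $0$, and satisfies $\|f(x)-f(y)\|\leq K\rho(x,y)^\alpha$ for all $x,y\in\mathcal M$, where
\[
K^p=2\cdot 18^{\alpha p}\,\lambda^4\left(\frac1{1-2^{-(1-\alpha)p}}+\frac1{1-2^{-\alpha p}}\right).
\]
\end{lemma}

\begin{proof}
Fix $x\neq y$ and put $s_k=6\cdot2^k\rho(x,y)$. For a given $k$, by~\ref{it:local} there are at most $2\lambda^4$ pairs $(u,v)$ such that $f_{k,u,v}$ is nonzero at $x$ or at $y$, and each such pair satisfies
\[
\rho(u,v)<2^{-k+1}+2^{-k}=18\rho(x,y)/s_k.
\]
The product $\varphi_{k,u}\varphi_{k+1,v}$ takes values in $[0,1]$ and has Lipschitz constant at most $2^{k+1}+2^{k+2}=6\cdot 2^k$. Its values at $x$ and $y$ therefore differ by at most $\min\{s_k,1\}$. Since $s_{k+1}=2s_k$, we obtain
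\begin{align*}
\sum_{i\in I}|f_i(x)-f_i(y)|^p
&\leq 2\lambda^4\bigl(18\rho(x,y)\bigr)^{\alpha p}\Bigl(\sum_{k:\,s_k\leq1}s_k^{(1-\alpha)p}+\sum_{k:\,s_k>1}s_k^{-\alpha p}\Bigr)\\
&\leq K^p\rho(x,y)^{\alpha p}.
\end{align*}
By~\ref{it:sum} and~\ref{it:base}, $\varphi_{k,u}(0)\varphi_{k+1,v}(0)=0$ unless $u=v=0$. Hence $f(0)=0$, and the estimate with $y=0$ shows that $f(x)\in\ell_p(I)$.
\end{proof}

\begin{lemma}\label{lem:lifting}
We have $Tf(x)=\delta(x)$ for every $x\in\mathcal M$.
\end{lemma}

\begin{proof}
Put $P_k(x)=\sum_{u\in N_k}\varphi_{k,u}(x)\delta(u)$. By~\ref{it:sum},
\[
\sum_{u\in N_k}\sum_{v\in N_{k+1}}\varphi_{k,u}(x)\varphi_{k+1,v}(x)\bigl(\delta(v)-\delta(u)\bigr)=P_{k+1}(x)-P_k(x).
\]
These sums are finite, and the terms with $u=v$ vanish. So the left-hand side is the image under $T$ of the part of $f(x)$ with first index $k$. As $T$ is continuous,
\[
Tf(x)=\lim_{n\to\infty}\sum_{k=-n}^{n-1}\bigl(P_{k+1}(x)-P_k(x)\bigr)=\lim_{n\to\infty}\bigl(P_n(x)-P_{-n}(x)\bigr).
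\]
Once $2^n\geq\rho(x,0)$, we have $P_{-n}(x)=\delta(0)=0$ by~\ref{it:sum} and~\ref{it:base}. On the other hand, \ref{it:local} and~\ref{it:sum} give
\[
\|P_n(x)-\delta(x)\|^p\leq\sum_{u\in N_n}\varphi_{n,u}(x)^p\rho(u,x)^{\alpha p}\leq\lambda^2\,2^{(1-n)\alpha p}\longrightarrow0. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:lipschitz} and~\ref{F2}, there is an operator $S:X\to\ell_p(I)$ with $S\circ\delta=f$ and $\|S\|\leq K$. By Lemma~\ref{lem:lifting} and~\ref{F1}, $TS=\Id_X$. Thus $S$ is an isomorphic embedding and $ST$ is a projection of $\ell_p(I)$ onto $S(X)$. Since $X$ is infinite-dimensional, the countable set $I$ is infinite, and Theorem~\ref{thm:PS} yields $X\simeq\ell_p$.
\end{proof}

\subsection{The Banach--Mazur Distance}\label{subsec:BM}

Let $\dBM(Y,Z)$ denote the infimum of $\|J\|\|J^{-1}\|$ over all isomorphisms $J$ of $Y$ onto $Z$. To estimate $\dBM(X,\ell_p)$, we replace Theorem~\ref{thm:PS} by Pe\l czy\'nski's decomposition method~\cite{Pelczynski}. This also gives a proof of Theorem~\ref{thm:main} that rests on~\ref{F1} and~\ref{F2} alone. The method requires a complemented copy of $\ell_p$ in $X$. Such copies are known to exist, see~\cite{AACDemb}; we construct one in order to control the constants.

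\begin{prop}\label{prop:BM}
We have $\dBM(X,\ell_p)\leq c\,\lambda^{8/p}$, where $c$ depends only on $p$ and $\alpha$.
\end{prop}

\begin{proof}
By~\ref{F1} and~\ref{F2}, completing $\mathcal M$ or moving its base point does not change $X$ up to a linear isometry. Bounded subsets of $\mathcal M$ are totally bounded, so we may assume that either $\mathcal M$ is unbounded or $0$ is an accumulation point. In both cases there are points $x_n$, $n\in\mathbb N$, such that $t_n=\rho(x_n,0)>0$ and $t_n/t_m\notin[1/3,3]$ for $n\neq m$. The open balls with centers $x_n$ and radii $t_n/2$ are pairwise disjoint and do not contain $0$. Hence
\[
g(x)=\sum_{n}\max\{0,\,t_n/2-\rho(x,x_n)\}^\alpha\,e_n
\]
has at most one nonzero coordinate, $g(0)=0$, and $\|g(x)-g(y)\|^p\leq2\rho(x,y)^{\alpha p}$. Let $V:X\to\ell_p$ be the linearization of $g$, and define $U:\ell_p\to X$ by $Ue_n=(2/t_n)^\alpha\delta(x_n)$. Then $VU=\Id$ and $\|U\|\|V\|\leq2^{1+1/p}$.

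All direct sums below are $\ell_p$-sums. Suppose that operators $A:Y\to Z$ and $B:Z\to Y$ between nonzero $p$-Banach spaces satisfy $BA=\Id_Y$, and scale them so that $\|A\|=1\leq\|B\|$. The map $(y,w)\mapsto Ay+w$ from $Y\oplus\ker B$ to $Z$ has norm at most one and inverse $z\mapsto(Bz,z-ABz)$. Therefore
\[
\dBM(Z,Y\oplus\ker B)\leq3^{1/p}\|A\|\|B\|.
\]
Applying this to the pairs $(S,T)$ and $(U,V)$, we find $p$-Banach spaces $E$ and $G$ with
\[
\dBM(\ell_p,X\oplus E)\leq a:=3^{1/p}K,\qquad \dBM(X,\ell_p\oplus G)\leq b:=2\cdot6^{1/p}.
\]
Let $W$ be the sum of countably many copies of $X\oplus E$. Then $\dBM(W,\ell_p)\leq a$ and $X\oplus W$ is isometric to $W$, so $\dBM(X\oplus\ell_p,\ell_p)\leq a^2$. Likewise $(\ell_p\oplus G)\oplus\ell_p$ is isometric to $\ell_p\oplus G$, so $\dBM(X,X\oplus\ell_p)\leq b^2$. Altogether $\dBM(X,\ell_p)\leq a^2b^2$, and the formula for $K$ in Lemma~\ref{lem:lipschitz} gives the claim.
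\end{proof}

By the usual volume comparison, every subset $\mathcal M$ of a $d$-dimensional normed space is doubling with constant $5^d$. If $\mathcal M$ is infinite, for instance if $\mathcal M=[0,1]^d$, we thus have $\dBM(\mathcal F_p(\mathcal M,|\cdot|^\alpha),\ell_p)\leq c\,5^{8d/p}$.

\end{document}
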